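\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\def\eq#1{(\ref{#1})}
\def\cM{{\cal M}}
\def\cA{{\cal A}}
\def\eps{\epsilon}
\def\lam{\lambda}
\def\Mx{M_{\max}}
\def\tr{{\rm tr}\,}
\def\diag{{\rm diag}}

\begin{document}

\title{Exact Three-Neutrino Mixing from a Single Bulk Neutrino at Finite Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One bulk neutrino can mix brane neutrinos that do not couple to each other. Lam showed that three active neutrinos and a sterile one could fit the data of 2001 in this way, with real parameters and an infinite coupling. We solve the model at finite coupling, with all phases kept. Every generic set of three masses, three angles and three CP phases is realized, with exact masses and an arbitrarily small sterile admixture $\eps$. The vacuum amplitudes stay within $3\eps$ of the standard ones at all distances, and a similar bound holds in matter. Without the sterile brane neutrino they cannot approach the standard ones, whatever the coupling and the radius. For the real model we replace the statistical connection between $\theta_{13}$ and the mass-gap ratio by a necessary and sufficient inequality. In the inverted ordering it requires $\sin\theta_{13}<0.018$, which is excluded. In the normal ordering it bounds $\theta_{13}$ from below, and positive brane masses then require the lightest neutrino to weigh at least about 10 meV.
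\end{abstract}

\maketitle

\section{Introduction}

Leptons mix strongly and quarks do not. An extra dimension offers a reason for this difference, because a singlet neutrino can propagate in it while the Standard Model fermions stay on a brane \cite{ADDM}. Dienes and Sarcevic \cite{DS} noticed that one such field is enough to make the flavors oscillate, even when all masses on the brane are flavor diagonal. The purpose of this paper is to determine which masses and mixings this mechanism can produce.

The model has a flat extra dimension of radius $R$ and one massless bulk neutrino. There are $f$ brane neutrinos with Majorana masses $m_i$, tied to the Kaluza-Klein (KK) tower by Dirac masses $d_i$. We allow all $m_i$ and $d_i$ to be complex and of any size. Their origin is not our subject.

For real parameters the limit of infinite coupling is known. Lam and Ng \cite{LN} found that the tower then absorbs one brane state, so that $f=3$ leaves a single mass difference. They left open whether an intermediate coupling could work. Lam \cite{Lam} added a heavy sterile neutrino on the brane and fitted the data with $f=4$. His parameters have to interlace with the neutrino masses. From this he argued that a small ratio of the solar to the atmospheric gap favors a small $\theta_{13}$, in a statistical sense.

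That analysis was extended to the absorption at finite $m_4$ and to general KK spectra, still with real parameters and infinite coupling \cite{Lam2}. The versions with flavor-blind couplings were excluded in Ref.~\cite{HRR}, and a split-fermion variant was proposed in Ref.~\cite{DH}. Recent work has concentrated on singlet mass terms and the oscillation signals of the towers \cite{recent}. Meanwhile $\theta_{13}$ has turned out to be sizable, and experiments have begun to constrain the CP phase \cite{NuFit}. To our knowledge the range of the general model has not been determined, even for real parameters.

We obtain three results. First, $f=3$ fails at every coupling. Its amplitudes cannot approach the three-neutrino ones, for any phases and any radius. If three eigenstates carry the observed mixing, and the lightest is below 0.03 eV, their sterile admixtures must add up to more than 0.24.

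Second, $f=4$ works without any limit being taken. Given generic values of all nine parameters of three Majorana neutrinos, we construct a two-parameter family of finite couplings that realizes them. The departure from standard oscillations is bounded uniformly in distance and energy. The coupling need not be strong. Conversely, every solution with a small sterile admixture has the same leading form as ours.

Third, we find exactly when the real model of Ref.~\cite{Lam} can fit given masses and angles. The answer is one inequality between $\theta_{13}$ and the mass gaps. It points in opposite directions for the two mass orderings.

Several ingredients are borrowed. Using the eigenvalues as input parameters is Lam's idea. Our leading-order mass matrix is a diagonal matrix plus an inverse-seesaw term \cite{MV}, and our construction is similar in spirit to the parameterizations of finite seesaw models \cite{CI}. The splitting of a $3\times3$ matrix into a diagonal and a rank-one part is classical in factor analysis \cite{FA}. Links between $\theta_{13}$ and the solar gap have also been sought in other models \cite{PR}.

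The eigenvectors at finite coupling are derived in Sec.~II. The case $f=3$ is treated in Sec.~III, and $f=4$ in Sec.~IV. Section~V compares the results with experiment.

\section{The Model at Finite Coupling}

A state $\psi=(u,x)$ has brane components $u_i$ $(1\le i\le f)$ and KK components $x_n$ $(n\in{\bf Z})$. The mass matrix of Refs.~\cite{DS,LN,Lam}, with the dimensions restored, acts as
\begin{equation}
(\cM\psi)_i=m_iu_i+d_iA,\qquad (\cM\psi)_n=b+\frac nR\,x_n,
\label{mm}
\end{equation}
where $A=\sum_nx_n$ and $b=\sum_id_iu_i$. Both $\psi$ and $\cM\psi$ must be square summable. Sums over $n$ are taken symmetrically, and $A$ then converges. The first three brane neutrinos are active and are labelled by $\alpha,\beta=e,\mu,\tau$. We write $D=\diag(m_\alpha)$ for their Majorana masses, and $\|\cdot\|$ for the operator norm.

An eigenstate of mass $\lam\ge0$ obeys $\cM\psi=\lam\psi^*$. The real and imaginary parts of the bulk rows read
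\begin{equation}
(\lam-n/R)\,{\rm Re}\,x_n={\rm Re}\,b,\qquad (\lam+n/R)\,{\rm Im}\,x_n=-{\rm Im}\,b .
\label{reim}
\end{equation}
Let $Q(\lam)=\tan(\pi R\lam)/\pi R$, so that $\sum_n(\lam-n/R)^{-1}=1/Q$. The solution is
\begin{equation}
b=QA^*,\qquad x_n=Q\,\frac{\lam A+(n/R)A^*}{\lam^2-n^2/R^2}.
\label{xn}
\end{equation}
When $R\lam$ is an integer, \eq{reim} forces $b=0$ and \eq{xn} holds as a limit. When it is a half integer, $A=0$. In all cases the bulk weight $X=\sum_n|x_n|^2$ satisfies
\begin{equation}
|A|^2=X\cos^2(\pi R\lam),\qquad |b|^2=X\,\frac{\sin^2(\pi R\lam)}{\pi^2R^2},
\label{weight}
\end{equation}
by the identity $\sum_n(z-n)^{-2}=\pi^2/\sin^2\pi z$.

The brane rows give $u_i=(m_i^*d_iA+\lam d_i^*A^*)/(\lam^2-|m_i|^2)$. Inserting this in $b=QA^*$ gives the characteristic equation
\begin{equation}
\left|Q(\lam)-\sum_i\frac{\lam|d_i|^2}{\lam^2-|m_i|^2}\right|
=\left|\sum_i\frac{m_i^*d_i^2}{\lam^2-|m_i|^2}\right|,
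\label{char}
\end{equation}
which extends that of Refs.~\cite{DS,LN} to complex parameters.

The eigenstates are complete. By \eq{mm}, $\psi'^T\cM\psi$ is symmetric in $\psi$ and $\psi'$, so the real-linear map $\psi\mapsto(\cM\psi)^*$ is symmetric for the product ${\rm Re}\,\psi'^\dagger\psi$. For a generic real $\lam$, which does not obey \eq{char}, the same elimination solves $(\cM\psi)^*-\lam\psi=\chi$ for every $\chi$. The solution operator differs by a finite rank from the compact one at $d_i=0$. The map is therefore self-adjoint with a discrete spectrum. Multiplication by $i$ reverses the sign of $\lam$, so the states with $\lam\ge0$ supply a complex orthonormal basis.

The vacuum amplitude $\cA(\tau)$ is the $3\times3$ active block of $\exp(-i\cM^\dagger\cM\tau)$, with $\tau=L/2E$. We compare it with the standard theory of three neutrinos. For masses $\mu=\diag(M_1,M_2,M_3)$ and a unitary mixing matrix $U$ which includes the Majorana phases, that theory has
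\begin{equation}
M_\nu=U^*\mu U^\dagger,\qquad H_\nu=U\mu^2U^\dagger,\qquad \cA_0(\tau)=e^{-iH_\nu\tau}.
\label{std}
\end{equation}

Take three orthonormal eigenstates $\psi_k$ of $\cM$ with masses $M_k$. Let $N_{\alpha k}$ be their active components. Let $G_{kl}$ be the scalar product of the sterile parts of $\psi_k$ and $\psi_l$, brane and bulk together. Orthonormality says $N^\dagger N=1-G$, so the polar decomposition of $N$ is
\begin{equation}
N=U(1-G)^{1/2}.
\label{polar}
\end{equation}
We say that the three states \emph{realize $(U,\mu)$ with leakage} $\eps=\tr G$. The leakage is also the total active weight of all the other eigenstates. We assume $\eps<1$. From \eq{weight},
\begin{equation}
\sum_k|A_k|^2\le\eps,\qquad \sum_k|b_k|^2\le\Lambda^2\eps,\qquad \Lambda=\min\left(\Mx,\frac1{\pi R}\right),
\label{Ab}
\end{equation}
where $\Mx$ is the largest $M_k$. These estimates do not involve the couplings.

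A small leakage guarantees standard oscillations. The three states contribute $Ne^{-i\mu^2\tau}N^\dagger$ to $\cA$. This is within $2\eps$ of $\cA_0$, because $\|N\|\le1$ and $\|N-U\|\le\eps$. The other states together contribute at most $\|1-NN^\dagger\|\le\eps$. Hence
\begin{equation}
\|\cA(\tau)-\cA_0(\tau)\|\le3\eps\qquad\hbox{for all }\tau.
\label{vac}
\end{equation}

Matter adds a Hermitian potential $V(y)$ that acts on the active flavors only. The active part $a(y)$ of a normalized state, purely active at $y=0$, then obeys the closed equation
\begin{equation}
a(y)=\cA\Big(\frac y{2E}\Big)a(0)-i\int_0^y\cA\Big(\frac{y-y'}{2E}\Big)V(y')a(y')\,dy'.
\label{duh}
\end{equation}
The standard solution $a_0(y)$ obeys the same equation with $\cA_0$. Put $W=\int_0^L\|V\|dy$. Since $|a|\le1$, replacing $\cA$ by $\cA_0$ in \eq{duh} leaves a remainder $r(y)$ with $|r|\le3\eps(1+W)$. The function $z=a-a_0-r$ vanishes at $y=0$ and satisfies $iz'=(H_\nu/2E+V)z+Vr$. The homogeneous evolution is unitary, so $|z|\le W\max|r|$. Therefore
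\begin{equation}
|a(L)-a_0(L)|\le3\eps\,(1+W)^2 .
\label{matter}
\end{equation}
This holds for any energy and any density profile, with all matter resonances of the KK modes included.

\section{Three Brane Neutrinos Are Not Enough}

Let $f=3$, and suppose three states have leakage $\eps$. Their brane rows are $m_\alpha N_{\alpha k}+d_\alpha A_k=M_kN_{\alpha k}^*$, whence
\begin{equation}
(M_k-|m_\alpha|)^2|N_{\alpha k}|^2\le|d_\alpha|^2|A_k|^2 .
\label{row}
\end{equation}
Let $p_{\alpha k}=|N_{\alpha k}|^2/\sum_l|N_{\alpha l}|^2$ be the share of flavor $\alpha$ in state $k$. The variances of the mass in the three flavors add up to
\begin{equation}
\sigma^2=\sum_\alpha\sum_{k<l}p_{\alpha k}\,p_{\alpha l}\,(M_k-M_l)^2 .
\label{sigma}
\end{equation}

Now sum \eq{row} over $\alpha$ and $k$. Each row of $N$ has a squared norm of at least $1-\eps$, so the left side is at least $(1-\eps)\sigma^2$. Since $b_k=(N^Td)_k$, \eq{Ab} gives $|d|^2\le\Lambda^2\eps/(1-\eps)$. The right side is thus at most $\Lambda^2\eps^2/(1-\eps)$. We conclude that \emph{for $f=3$, with any complex parameters and any radius,}
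\begin{equation}
\eps\ge\frac{\sigma}{\sigma+\Lambda}\ge\frac{\sigma}{\sigma+\Mx}.
\label{nogo}
\end{equation}

This bound leaves a loophole. An observed mass might be shared by several degenerate or unresolved eigenstates, such as a pseudo-Dirac pair or a dense band of KK levels. The following statement covers those cases too.

\emph{Suppose $H_\nu$ has rank two or more and no zero off the diagonal. Then no sequence of $f=3$ models, with any parameters and radii, has $\cA(\tau)\to\cA_0(\tau)$ for every $\tau$.}

To prove it we compute the active block $\Gamma(\kappa)$ of $(\kappa^2+\cM^\dagger\cM)^{-1}$ for $\kappa>0$. Let $(\kappa^2+\cM^\dagger\cM)\psi=(j,0)$, and write $\cM\psi=(u',x')$, $A'=\sum_nx'_n$, $b'=d^\dagger u'$. The bulk rows are $x_n'=b+nx_n/R$ and $\kappa^2x_n+b'+nx_n'/R=0$. Hence
\begin{equation}
x_n=-\frac{b'+bn/R}{\kappa^2+n^2/R^2},\qquad x'_n=\frac{\kappa^2b-b'n/R}{\kappa^2+n^2/R^2}.
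\end{equation}
Summing over $n$ gives $A=-Cb'/\kappa^2$ and $A'=Cb$, with $C=\pi R\kappa\coth(\pi R\kappa)$. The brane rows are $u'=Du+dA$ and $\kappa^2u+D^\dagger u'+d^*A'=j$. Write $d=|d|\hat d$ with $\hat d$ a unit vector, and put $t=C|d|^2$. Eliminating $u'$, we find $\Gamma^{-1}=\kappa^2+\Sigma$, where
\begin{equation}
\Sigma(\kappa)=t\,\hat d^*\hat d^T+D^\dagger\Big(1-\frac t{\kappa^2+t}\,\hat d\hat d^\dagger\Big)D .
\label{self}
\end{equation}

For a unit active vector $a$, $a^\dagger\cA(\tau)a$ is the Fourier transform of a probability distribution of $\lam^2\ge0$. By L\'evy's continuity theorem, pointwise convergence to $a^\dagger\cA_0a$ implies convergence of the average of every bounded continuous function, and in particular of $1/(\kappa^2+\lam^2)$. Along the supposed sequence we would thus have $\Sigma(\kappa)\to H_\nu$ for every $\kappa$.

Both terms of \eq{self} are non-negative matrices, so $t$ stays bounded. The second is at least $\kappa^2D^\dagger D/(\kappa^2+t)$, so $D$ stays bounded too. Fix $\kappa_1<\kappa_2$, and pass to a subsequence on which $D$, $\hat d$, $t(\kappa_1)$ and $t(\kappa_2)$ converge. The limits obey
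\begin{equation}
(t_2-t_1)\,\hat d^*\hat d^T+\Big(\frac{t_1}{\kappa_1^2+t_1}-\frac{t_2}{\kappa_2^2+t_2}\Big)D^\dagger\hat d\hat d^\dagger D=0 .
\end{equation}
Both coefficients are non-negative, because $C$ increases with $\kappa$ and $C/\kappa^2$ decreases. Each term must therefore vanish. This gives $t_1=t_2$, and either $t_1=0$ or $D^\dagger\hat d=0$.

In the first case $H_\nu=D^\dagger D$ is diagonal. In the second, $H_\nu=D^\dagger D+t_1\hat d^*\hat d^T$. Its off-diagonal elements require every $\hat d_\alpha\ne0$, so $D=0$ and $H_\nu$ has rank one. Both cases contradict the hypothesis, and the proof is complete.

\section{An Exact Parameterization}

We turn to $f=4$. By rephasing the singlet fields we take $m_4$ and $d_4$ positive, and we trade them for
\begin{equation}
\eta=1/m_4,\qquad \zeta=m_4/d_4^2 .
\end{equation}
The limit studied in Ref.~\cite{Lam} is $\zeta\to0$ followed by $\eta\to0$. We keep both nonzero.

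Let $(U,\mu)$ be given. For a symmetric matrix $B$, write $\Pi(B)=B_{e\mu}B_{e\tau}B_{\mu\tau}$. If $\Pi(M_\nu)\ne0$, there is exactly one way to split $M_\nu$ into a diagonal and a rank-one part, namely
\begin{equation}
M_\nu=\bar D+\bar v\bar v^T,\qquad \bar v_\alpha=\frac{\sqrt{\Pi(M_\nu)}}{(M_\nu)_{\beta\gamma}},\qquad \bar m_\alpha=(M_\nu)_{\alpha\alpha}-\bar v_\alpha^2 .
\label{split}
\end{equation}
Here $\alpha,\beta,\gamma$ are distinct and $\bar D=\diag(\bar m_\alpha)$. Put $\bar w=U^T\bar v$. Our main result is the following.

\emph{Suppose $\Pi(M_\nu)\neq0$ and no $RM_k$ is a half integer. There is an $\eta_0>0$ such that, for all $0<\eta,\zeta<\eta_0$, suitable $m_\alpha$ and $d_\alpha$ realize $(U,\mu)$ exactly. They satisfy}
\begin{align}
m_\alpha&=\bar m_\alpha+O(\eta+\zeta),\qquad \sqrt\zeta\,d_\alpha=\bar v_\alpha+O(\eta+\zeta),\label{params}\\
\eps&=\sum_k|\bar w_k|^2\Big[\eta+\frac{\zeta}{\cos^2(\pi RM_k)}\Big]+O\big((\eta+\zeta)^2\big).\label{eps}
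\end{align}

The method is to build the eigenstates first and to read off the mass matrix afterwards. Choose three complex numbers $w_k$, and let $Q_k=Q(M_k)$. Define
\begin{equation}
h_k=\frac{w_k+\eta M_kw_k^*}{1-\eta^2M_k^2},\qquad c_k=h_k+\zeta Q_kw_k^*,
\label{hc}
\end{equation}
so that $w_k=h_k-\eta M_kh_k^*$. Give the $k$th state the fourth component $-\sqrt\eta\,h_k$, and the bulk components \eq{xn} with $\lam=M_k$ and $A_k=\sqrt\zeta\,w_k$. Since $d_4=1/\sqrt{\eta\zeta}$, the fourth row of $\cM\psi_k=M_k\psi_k^*$ is then satisfied.

Write $d_\alpha=v_\alpha/\sqrt\zeta$. The bulk rows require $b_k=Q_kA_k^*$, where $b_k=[(N^Tv)_k-h_k]/\sqrt\zeta$. The bulk and the active rows thus become
\begin{equation}
N^Tv=c,\qquad DN+vw^T=N^*\mu .
\label{need}
\end{equation}

The scalar products of the sterile parts follow from \eq{xn} by partial fractions:
\begin{equation}
G_{kl}=\eta\,h_k^*h_l+\frac\zeta2\Big[(F^-_{kl}+F^+_{kl})\,w_k^*w_l+(F^-_{kl}-F^+_{kl})\,w_kw_l^*\Big],
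\label{gram}
\end{equation}
where
\begin{equation}
F^\pm_{kl}=\sum_n\frac{Q_kQ_l}{(M_k-n/R)(M_l\pm n/R)}=\frac{Q_k\pm Q_l}{M_k\pm M_l}.
\end{equation}
A ratio $0/0$ is understood as its limit. Using $2Q_k=(M_k-M_l)F^-_{kl}+(M_k+M_l)F^+_{kl}$, we find that the matrix $K=G^*\mu+cw^T$ has the elements
\begin{equation}
K_{kl}=h_kh_l+\frac\zeta2(F^-_{kl}+F^+_{kl})\,(M_l\,w_kw_l^*+M_k\,w_k^*w_l).
\label{K}
\end{equation}
It is symmetric.

For small $\eta$ and $\zeta$ we have $\|G\|<1$, and we may define
\begin{equation}
N=U(1-G)^{1/2},\qquad v=(N^T)^{-1}c,\qquad D=(N^T)^{-1}(\mu-K)N^{-1}.
\label{def}
\end{equation}
The three states are orthonormal by construction, and the first equation in \eq{need} holds. The second, multiplied by $N^T$, reads $\mu-K+cw^T=(1-G^*)\mu$, which is the definition of $K$. So for every $w$ we have three exact eigenstates of a model whose active mass matrix is the symmetric matrix $D$.

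It remains to make $D$ diagonal. This amounts to three complex equations,
\begin{equation}
D_{e\mu}=D_{e\tau}=D_{\mu\tau}=0,
\label{three}
\end{equation}
for the three $w_k$. They are smooth in $({\rm Re}\,w,{\rm Im}\,w,\eta,\zeta)$ near $(\bar w,0,0)$. At $\eta=\zeta=0$ we have $N=U$, $v=U^*w$ and $D=M_\nu-vv^T$, so $w=\bar w$ is a solution. The Jacobian of $v\mapsto(v_ev_\mu,v_ev_\tau,v_\mu v_\tau)$ is $-2v_ev_\mu v_\tau$, which does not vanish at $\bar v$. The implicit function theorem therefore gives a smooth solution $w=\bar w+O(\eta+\zeta)$. Equations \eq{params} and \eq{eps} follow from \eq{def} and \eq{gram}, since $F^-_{kk}=1/\cos^2(\pi RM_k)$. This completes the proof.

By \eq{vac} and \eq{matter}, these models reproduce standard oscillations, CP violation included, as accurately as we wish. The excluded values of $(U,\mu)$ are limits of allowed ones, so they are also approximated over any bounded range of $\tau$.

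Strong coupling is not needed. The equations \eq{three} are smooth in $R$ down to $R=0$, and they do not contain $R$ at $\eta=\zeta=0$. One $\eta_0$ therefore serves for all $R\le R_0$, if $R_0\Mx<1/2$. Lowering $R$ at fixed $\eta$ and $\zeta$ then makes every $R|d_i|$ small.

The form \eq{split} is also forced on any solution. \emph{If any $f=4$ model realizes $(U,\mu)$ with leakage $\eps$, then}
\begin{equation}
\|M_\nu-D-m_4\,\theta\theta^T\|\le\frac{3\eps}{1-\eps}\,\Mx ,
\label{conv}
\end{equation}
\emph{where $\theta=(N^T)^{-1}s$ and $s_k$ is the fourth component of $\psi_k$.}

To see this, multiply the $i$th brane row for $\psi_l$ by the $i$th component of $\psi_k$, and sum over $i$. The result is
\begin{equation}
(N^TDN+m_4ss^T)_{kl}=M_l\delta_{kl}-M_lX_{kl}^*-b_kA_l ,
\end{equation}
where $X_{kl}$ is the scalar product of the bulk parts, so that $\|X\|\le\eps$. By \eq{Ab}, the last two terms form a matrix of norm at most $2\eps\Mx$. Multiply by $(N^T)^{-1}$ on the left and by $N^{-1}$ on the right. This bound becomes $2\eps\Mx/(1-\eps)$. Moreover $\|N^{-1}-U^\dagger\|\le(1-\eps)^{-1/2}-1$, so $(N^T)^{-1}\mu N^{-1}$ differs from $M_\nu$ by at most $\eps\Mx/(1-\eps)$. Adding the two errors gives \eq{conv}. In particular, if $\Pi(M_\nu)\ne0$, then $D\to\bar D$ whenever $\eps\to0$, however the couplings and the radius behave.

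\section{Phenomenology}

With phases allowed, the model fits either mass ordering and any value of the Dirac phase $\delta$. The model of Ref.~\cite{Lam} is narrower, since it has real $d_i$ and positive $m_i$. Its masses $\lam_1<\lam_2<\lam_3$ solve $\sum_id_i^2/(\lam-m_i)=0$. For $m_4\to\infty$ at fixed $v_\alpha=\sqrt{m_4}\,d_\alpha/d_4$, this becomes $\sum_\alpha v_\alpha^2/(\lam-m_\alpha)=1$, and the eigenvectors are proportional to $v_\alpha/(\lam-m_\alpha)$. That is the eigenvalue problem of $D+vv^T$. Lam's interlacing condition says that $v$ is real, and he also assumes $D>0$. We now solve both conditions.

Let $M_\nu=\sum_k\lam_k\,o_ko_k^T$, where the $o_k$ are real and orthonormal, with no zero component. Define
\begin{equation}
\rho=\frac{\lam_2-\lam_1}{\lam_3-\lam_1},\qquad P(x)=\Pi\big(x\,o_2o_2^T+o_3o_3^T\big).
\end{equation}
Adding a multiple of the unit matrix does not change $\Pi$, so $\Pi(M_\nu)=(\lam_3-\lam_1)^3P(\rho)$.

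The cubic $P$ has the leading coefficient $\Pi(o_2o_2^T)$, which is a square and hence positive. In the same way $P(0)>0$, while $P(1)=\Pi(1-o_1o_1^T)<0$. There is therefore one root in each of $(-\infty,0)$, $(0,1)$ and $(1,\infty)$. The roots are the three numbers $-o_{3\alpha}o_{3\beta}/o_{2\alpha}o_{2\beta}$. Call the one in $(0,1)$ $\rho_*$. It depends on the mixing alone.

If $M_\nu=D+vv^T$, no $v_\alpha$ can vanish, or else a flavor would be an eigenvector. By \eq{split}, a real $v$ exists exactly when $\Pi(M_\nu)>0$. Hence \emph{the interlacing condition can be met if and only if}
\begin{equation}
\rho<\rho_* .
\label{crit1}
\end{equation}

Next let $\lam_1>0$, as $D>0$ requires. The matrix $-M_\nu^{-1}$ has the same eigenvectors in the same order, and its gap ratio is $\rho\lam_3/\lam_2$. If $D>0$, then
\begin{equation}
-M_\nu^{-1}=-D^{-1}+\frac{D^{-1}vv^TD^{-1}}{1+v^TD^{-1}v},
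\end{equation}
so \eq{crit1} applies to that ratio too. Conversely, suppose $\rho\lam_3/\lam_2<\rho_*$. Then \eq{crit1} holds, and also $M_\nu^{-1}=D'-v'v'^T$ with $D'$ diagonal and $v'$ real. Clearly $D'>0$. On inversion $M_\nu$ is $D'^{-1}$ plus a rank-one matrix, and the uniqueness of \eq{split} gives $D=D'^{-1}>0$. Hence \emph{a fit with real couplings and positive brane masses exists if and only if}
\begin{equation}
\rho'\equiv\rho\,\frac{\lam_3}{\lam_2}=\frac{1-\lam_1/\lam_2}{1-\lam_1/\lam_3}<\rho_* .
\label{crit2}
\end{equation}

These criteria survive at finite coupling. For real data the construction of Sec.~IV can be carried out with real $w$, so they are sufficient for small $\eta$ and $\zeta$. By \eq{conv} and continuity, their non-strict forms are necessary for any family of such real models in which three real eigenvectors realize the data with $\eps\to0$.

For the data we use the NuFit 7.0 analysis with ATM-IC23 \cite{NuFit}, in the standard parameterization with $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. Its best fit, in the normal ordering, has
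\begin{gather}
s_{12}^2=0.3039,\qquad s_{23}^2=0.480,\qquad s_{13}^2=0.0224,\nonumber\\
\Delta M^2_{21}=7.451\times10^{-5}\ {\rm eV}^2,\qquad \Delta M^2_{31}=2.514\times10^{-3}\ {\rm eV}^2 .
\label{data}
\end{gather}
In the inverted ordering $\Delta M^2_{32}=-2.526\times10^{-3}$ eV$^2$. The numbers below come from direct substitution and are not confidence limits.

We first dispose of $f=3$. Off the diagonal, $(H_\nu)_{\alpha\beta}=\Delta M^2_{31}U_{\alpha3}U^*_{\beta3}+\Delta M^2_{21}U_{\alpha2}U^*_{\beta2}$. The first term is the larger for every $\delta$, so the hypothesis of Sec.~III holds. If the $p_{\alpha k}$ have the measured values, then $\sum_\alpha p_{\alpha3}(1-p_{\alpha3})>1/2$. Thus $\sigma>\Delta/\sqrt2$, where $\Delta$ is the distance from $M_3$ to the nearer of the other masses. For a lightest mass up to 0.03 eV, $\Delta/\Mx>0.46$ in either ordering, and \eq{nogo} gives $\eps>0.24$. Even at 0.1 eV it gives $\eps>0.06$.

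For $f=4$ we treat the two orderings separately. A real mixing matrix has $\delta=0$ or $\pi$. We put $T=\tan\theta_{23}$ in the first case and $T=\cot\theta_{23}$ in the second.

\subsection{Normal Ordering}

Here $\lam_k=M_k$. The root that belongs to the pair $e\tau$ for $\delta=0$, and to $e\mu$ for $\delta=\pi$, is
\begin{equation}
\rho_*=\frac{s_{13}}{s_{12}(c_{12}T+s_{12}s_{13})}.
\end{equation}
It lies in $(0,1)$ when $s_{13}<T\tan\theta_{12}$, as the data amply satisfy. Condition \eq{crit1} becomes
\begin{equation}
s_{13}>\frac{\rho\,s_{12}c_{12}T}{1-\rho\,s_{12}^2}.
\label{lower}
\end{equation}

So interlacing forbids a vanishing reactor angle. It does not make that angle small, because at fixed mixing every sufficiently small $\rho$ is allowed. The value $s_{13}=0$ found in Ref.~\cite{Lam} at $\rho=0$ comes from taking the limit with the $m_\alpha$ held apart.

Table I of that paper provides a check. For $\rho=0.14142$, $\tan^2\theta_{12}=0.36$ and $T=1$, \eq{lower} gives $\tan^2\theta_{13}>0.0042$. The tabulated fits have 0.0391, 0.0139, 0.0050 and 0.0043, approaching this bound as the free parameter $\xi$ of that table grows.

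With \eq{data}, $\rho_*=0.307$ for $\delta=0$ and $0.286$ for $\delta=\pi$. Both $\rho$ and $\rho'$ decrease with $M_1$, starting from 0.172 and 1 respectively. Thus \eq{crit1} always holds, but \eq{crit2} requires $M_1>9.8$ meV for $\delta=0$ and $M_1>10.5$ meV for $\delta=\pi$. Positive brane masses therefore imply
\begin{equation}
M_1+M_2+M_3>0.073\ {\rm eV},\qquad (M_\nu)_{ee}>0.011\ {\rm eV}.
\end{equation}
A lighter spectrum needs a negative or complex $m_\alpha$.

Once signs and phases are free, the prediction of the model lies in the flavor of the leakage. For $\zeta\ll\eta$, \eq{gram} gives $1-NN^\dagger\simeq\eta\,\bar v^*\bar v^T$. In either ordering the leakages of $\nu_e,\nu_\mu,\nu_\tau$ are then, to leading order, in the ratio
\begin{equation}
|(M_\nu)_{\mu\tau}|^{-2}:|(M_\nu)_{e\tau}|^{-2}:|(M_\nu)_{e\mu}|^{-2}.
\end{equation}
This extends the one-parameter absorption of Ref.~\cite{Lam2} to complex masses, and shows that it depends on the Majorana phases.

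For example, take \eq{data} with $M_1=0$ and $\delta=\pi$. If $\nu_2$ and $\nu_3$ have the same CP parity, the $\mu\tau$, $e\tau$ and $e\mu$ elements have magnitudes 21.5, 7.8 and 2.0 meV, and 93\% of the leakage is from $\nu_\tau$. For opposite parities they are 27.4, 2.9 and 8.2 meV, and 88\% is from $\nu_\mu$. Standard oscillations cannot tell these two cases apart.

\subsection{Inverted Ordering}

Now $(\lam_1,\lam_2,\lam_3)=(M_3,M_1,M_2)$. By orthogonality the roots of $P$ are $1+U_{\alpha3}U_{\beta3}/U_{\alpha1}U_{\beta1}$. The pair $e\mu$ for $\delta=0$, or $e\tau$ for $\delta=\pi$, gives
\begin{equation}
1-\rho_*=\frac{s_{13}}{c_{12}(s_{12}/T+c_{12}s_{13})},
\end{equation}
provided $Ts_{13}<\cot\theta_{12}$, which again holds. Condition \eq{crit1} becomes
\begin{equation}
s_{13}<\frac{(1-\rho)\,s_{12}c_{12}}{T\,[1-(1-\rho)c_{12}^2]},\qquad
1-\rho=\frac{\Delta M^2_{21}}{|\Delta M^2_{32}|}\,\frac{M_2+M_3}{M_2+M_1}<\frac{\Delta M^2_{21}}{|\Delta M^2_{32}|}.
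\label{upper}
\end{equation}

In this ordering Lam's connection is a strict bound, and it is too strong for the data. Over the $3\sigma$ ranges of Ref.~\cite{NuFit}, $1-\rho<0.0311$, $s_{12}c_{12}<0.467$, $c_{12}^2<0.713$ and $1/T<1.193$. Then \eq{upper} gives $s_{13}<0.018$, whereas the same ranges have $s_{13}>0.144$. The inverted solution of Ref.~\cite{Lam} is excluded for every absolute mass. An inverted spectrum is still available through Sec.~IV, but only with other signs or phases.

\section{Conclusion}

A single bulk neutrino can generate all of the observed lepton mixing, including CP violation, from flavor-diagonal masses on the brane. Within this class of models one sterile brane neutrino is necessary and sufficient. With it, any generic three-neutrino spectrum and mixing is realized at finite coupling, with an error controlled by the leakage in vacuum and in matter. Without it, no coupling or radius lets the amplitudes approach the standard ones. For real couplings and positive masses, the inequality \eq{crit2} decides whether a fit exists. It selects the normal ordering and a lightest mass of at least about 10 meV.

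Our results concern the mass matrix and coherent propagation. We have not computed the threshold $\eta_0$, nor studied the astrophysical and cosmological bounds on the singlet states. For $f=3$, the numerical bound \eq{nogo} applies when three eigenstates carry the mixing. When a mass is shared by unresolved levels we have shown that a deviation must remain, but we have not determined its size.

\end{document}
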